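\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\per}{\mathrm{per}}

\title{Rational Curves on Weierstrass Fibrations of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

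\begin{abstract}
We count smooth rational curves lying over lines in a very general Weierstrass fibration of degree $k$ over a hypersurface. For $k\leq 4$, Greer expressed the generating series as a modular form of weight $6k-2$ minus a polynomial in theta series. We construct the modular form for every $k$ by a three-term recursion. It gives the counts up to an error $O(n^{5(k-1)/4})$, which is small enough to determine the form. The error is a polynomial of weighted degree $<k$ in the theta series of ADE root lattices if and only if $k\leq 5$.
\end{abstract}

\maketitle

\section{Introduction}\noindent
In a family of algebraic surfaces, the loci where the Picard rank jumps are pulled back from special cycles on a locally symmetric space. The theta correspondence of Kudla and Millson \cite{km} turns their degrees into Fourier coefficients of modular forms, and since \cite{mp} this has been used to count curves on fibered varieties. Two obstacles separate such a modular form from an actual count. The period map breaks down at badly singular surfaces, and even mildly singular surfaces contribute excess terms. We address both for elliptic surfaces of arbitrary geometric genus.

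Fix a general hypersurface $Y\subset\P^{m+1}$ of degree $d$, with $m\geq 2$ and $k=2m-d>0$. Its variety of lines $F$ is smooth of dimension $k-1$. Let $X\to Y$ be the Weierstrass fibration
$$y^2=x^3+Ax+B,\qquad A\in H^0(\O_Y(4k)),\quad B\in H^0(\O_Y(6k)),$$
with very general coefficients. For $n\geq1$, let $r_X(n)$ be the number of smooth rational curves of class $\ell+nf$. These are the curves which map isomorphically to a line and have intersection number $n-k$ with the zero section.

For a positive definite lattice $R$, put $\theta_R=\sum_{v\in R}q^{(v,v)/2}$. Let $\TT_j$ be the $\Q$-span of the $\theta_R$, where $R$ runs over ADE root lattices of rank $\leq j$, possibly reducible or zero. This is the space of polynomials of weighted degree $\leq j$ in the $\theta_{A_\rho},\theta_{D_\rho},\theta_{E_\rho}$.

\begin{thm}\cite{greer}\label{old}
If $k\leq4$, then $\sum r_X(n)q^n=\varphi-\Theta$ for some $\varphi\in\Mod(6k-2,SL_2(\Z))$ and $\Theta\in\TT_{k-1}$.
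\end{thm}\noindent
Greer computes $\varphi$ for $k\leq3$. He expects an extension to $k\leq 8$ involving $D_4$, $E_6$ and $E_7$, and points out that non-ADE singularities call for other methods. We know of no treatment of any $k>4$. The work on degenerations in \cite{greer2,garcia} concerns K3 surfaces or one-parameter families, and the conjectures of Oberdieck and Pixton \cite{op} concern virtual counts.

\begin{question}
How much of Theorem \ref{old} remains true for arbitrary $k$?
\end{question}\noindent
The modular form always survives. Define polynomials $\Phi_j(\nu)$, whose coefficients are modular forms of weight $6j-2$, by $\Phi_0=0$, $\Phi_1=E_4$ and
\begin{equation}\label{rec}
\Phi_{j+1}=(j-\nu)E_6\,\Phi_j+12(6j-6\nu-1)(6j-6\nu-5)\,\eta^{24}\,\Phi_{j-1}.
\end{equation}
Let $h_1,h_2$ be the Chern roots of the dual tautological bundle on $F$.

\begin{thm}\label{main}
For every $k\geq1$ and $n\geq 1$, the smooth rational curves of class $\ell+nf$ on $X$ are finite in number and infinitesimally rigid. We have
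$$\sum_{n\geq1}r_X(n)q^n=\varphi(q)-\Theta(q),$$
where
$$\varphi=\int_F(h_1-h_2)^{k-1}\,\Phi_k\!\left(\frac{kh_1}{h_1-h_2}\right)\in\Mod(6k-2,SL_2(\Z)),$$
and the coefficients of $\Theta$ satisfy $\sum_{n\leq N}|\Theta_n|=O(N^{5(k-1)/4})$.
\end{thm}\noindent
By Rankin's theorem, a nonzero form of weight $6k-2$ has $\sum_{n\leq N}|a_n|^2\gg N^{6k-2}$. So the counts determine all of $\varphi$, including its cuspidal part. The description of $\Theta$ by root lattices, on the other hand, extends by exactly one step.

\begin{thm}\label{sharp}
The series $\sum r_X(n)q^n$ lies in $\Mod(6k-2,SL_2(\Z))+\TT_{k-1}$ if and only if $k\leq5$.
\end{thm}\noindent
There are two reasons for the failure. For $6\leq k\leq9$, fibers of type $I_j^*$ contribute theta series of lattices $A_\rho\oplus\langle4\rangle$. Thus the extension expected in \cite{greer} cannot be stated with root lattices alone. For $k\geq10$, simple elliptic singularities make $\Theta$ grow too quickly.

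\begin{remark}
For $k\geq6$ we describe $\Theta$ by Segre classes (Proposition \ref{segre}), but we do not obtain a closed formula for it.
\end{remark}\noindent
The proofs do not use the theta correspondence. We deform each elliptic surface over a line to its analytic Tate-Shafarevich twists, much as Bryan and Leung \cite{bl} use the twistor family of a K3 surface. Sections of the twists form Noether-Lefschetz cycles which extend across arbitrary singularities, and their degrees can be computed from a mirror theorem. The correction $\Theta$ comes from sections which collapse onto the zero section. We control these with a one-form used by Ulmer and Urz\'ua \cite{uu}. Related local multiplicities, at ADE points of rank $\leq4$, are studied in \cite{sheaves} under a hypothesis on Hodge loci.

Section \ref{surf} stratifies the space of Weierstrass surfaces and proves finiteness. Section \ref{twist} constructs the cycles, and Section \ref{mod} computes $\varphi$. Section \ref{van} describes $\Theta$ locally. Section \ref{growth} bounds it from above and below, which finishes Theorem \ref{main} and the case $k\geq10$ of Theorem \ref{sharp}. Section \ref{rdp} treats $k\leq9$.

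\section{Weierstrass Surfaces}\label{surf}\noindent
Put $g=k-1$, $L=\O_{\P^1}(k)$, and $V=H^0(L^4\oplus L^6)$, a representation of $GL_2$ of dimension $10k+2$. A point $b=(A,B)\in V$ defines a surface $S_b$ with discriminant $\Delta=4A^3+27B^2$. Let $\mathbb W$ be the vector space of Weierstrass data on $\P^{m+1}$. In a local frame of the tautological bundle, restriction to lines gives a map
$$\mu:F\times\mathbb W\to V$$
which is linear and surjective in the second variable. Hence, for very general $X$, the map $\mu_X:F\to V$ is transverse to any given countable collection of equivariant maps from smooth varieties to $V$.

At a zero $p$ of $\Delta$, with local coordinate $t$, let $\alpha,\beta,e,w$ be the orders of $A$, $B$, $\Delta$ and $W=2AB'-3A'B$. We have $(A^3/B^2)'=-A^2W/B^3$. So germs with $W\neq0$ fall into the following classes, where $i\geq1$ is the ramification index of $A^3/B^2$. The last column defines $\kappa$.
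\begin{center}
\begin{tabular}{c|c|c|c}
$(\alpha,\beta)$ & $e$ & $w$ & $\kappa$\\ \hline
$3\alpha\neq2\beta$ & $\min(3\alpha,2\beta)$ & $\alpha+\beta-1$ & $w$\\
$(2j,3j)$, $j\geq0$ & $6j+i$ & $5j+i-1$ & $w$\\
$(2j,3j)$, $j\geq1$ & $6j$ & $5j+i-1$ & $w-1$
\end{tabular}
\end{center}
Each class is a condition of codimension $\kappa+1$ on jets modulo $t^{\kappa+2}$. In every row $e\leq\frac65(\kappa+1)$, and for $e\geq2$ we get
\begin{equation}\label{ineq}
e\leq2\kappa,\qquad e-1\leq\tfrac54\kappa,\qquad w\leq\tfrac54\kappa.
\end{equation}
Set $\kappa_p=\infty$ if $W=0$, and $\kappa(b)=\sum_p\kappa_p$.

\begin{lemma}\label{codim}
For $i\leq k$, the locus $\kappa(b)\geq i$ has codimension $\geq i$ in $V$. In particular $\kappa\leq g$ on $F$.
\end{lemma}
\begin{proof}
Choose points $p$ and integers $1\leq i_p\leq\kappa_p$ with sum $i$. The condition $\kappa_p\geq i_p$ depends only on the jet modulo $t^{i_p+1}$, and has codimension $\geq i_p+1$. These jets are independent, since $\sum(i_p+1)\leq2k$. Now let the points move.
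\end{proof}\noindent
Let $V^\circ$ be the open set where $W\neq0$ and $\sum_{e_p\geq2}(w_p+e_p)<4k$. By (\ref{ineq}) it contains every $b$ with $\kappa(b)\leq g$. We consider germs $(A,B)$ up to changes of the coordinate and of the trivialization of $L$. Infinitesimally these act by
\begin{equation}\label{triv}
(a,u)\mapsto a\,(A',B')+u\,(4A,6B),
\end{equation}
a map $\O^2\to\O^2$ with determinant $-2W$. The standard versality and determinacy theorems \cite{damon} give three facts.
\begin{itemize}
\item A germ with $e\geq2$ has a smooth versal base $\Def_p$ of dimension $w$, and is determined by its jet modulo $t^{w+e}$.
\item At each point of $V^\circ$, the map $V\to\prod_{e_p\geq2}\Def_p$ is a submersion.
\item Any collection of such germs with $\sum\kappa_p\leq g$ occurs for some $b\in V^\circ$ whose discriminant has no other multiple zeros.
\end{itemize}

Let $\E\subset\A^2\times\P^2$ be the universal Weierstrass curve. It is a smooth threefold, on which $\C^\times$ acts with weights $(4,6,2,3)$ on $(A,B,x,y)$. The form $dA\,dB\,dx/y$ trivializes $K_\E$ and has weight $9$. Let $\E_k\to\P^1$ be the $\E$-bundle associated with $L$. A section of $\E_k$ is a pair $(b,\sigma)$ with $\sigma$ a section of $S_b$. Its normal bundle has rank $3$ and degree $9k$.

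The next statement is a version of Cox's theorem \cite{cox} which allows singular surfaces.

\begin{prop}\label{finite}
For $n\geq1$, the smooth rational curves of class $\ell+nf$ are infinitesimally rigid and finite in number. Each lies on a surface with $12k$ nodal fibers.
\end{prop}
\begin{proof}
Let $M$ be a component of the scheme of pairs $(b,\sigma)$ with $\sigma\neq0$, whose image in $V$ has codimension $\leq g$. The other components do not meet $F$. A general member of $M$ has $\kappa(b)\leq g$.

Suppose that the curves of $M$ sweep out $\E_k$. Then a general one has globally generated normal bundle. Near it, $M$ is smooth of dimension $9k+3=\dim V-g$, and $M\times\P^1\to\E_k$ is smooth. The preimage of the reduced divisor $\Delta=0$ is then reduced, so a general member has simple discriminant. Transversality of $\mu_X$ gives the result.

Otherwise, the curves lie in the bundle associated with a $\C^\times$-invariant surface $\Gamma\subset\E$. This surface dominates $\A^2$, since $W\neq0$. The functions $j$ and $xA/B$ map $\Gamma$ onto a curve, of some degree $\delta$ over the $j$-line. The $j$-map of $S_b$ has degree $\leq12k$ and factors through this curve.

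If $\delta\geq3$, these $j$-maps depend on at most $8k+1$ parameters. The points of $V$ with a given $j$-map are of the form $(u^2A_0,u^3B_0)$ for a binary form $u$, and $4\deg u\leq\kappa(b)$. So the image of $M$ has dimension at most $8k+2+g/4<9k+3$, a contradiction.

If $\delta\leq2$, then $\C(\Gamma)/\C(A,B)$ is a tower of extensions of degree $\leq2$. It is nontrivial, since the generic Weierstrass curve has no nonzero rational point. So it contains $\sqrt G$ for a nonconstant, squarefree, weighted homogeneous $G$. Let $G_1$ be an irreducible factor. The binary form $G_1(A,B)$ can have simple zeros only where $A=B=0$, and there are at most $g$ such points. For $G_1=A$ or $B$, this condition has codimension at least $(4k-g)/2>g$. For $G_1=A^3-cB^2$, all zeros are multiple. After rescaling $B$ we may take $G_1=\Delta$, and then $\kappa\geq6k$ by (\ref{ineq}). This has codimension $>g$ by Lemma \ref{codim}.
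\end{proof}\noindent
The numbers $r_X(n)$ are the same for all very general $X$. From now on we may therefore also require $X$ to avoid any subset of $\mathbb W$ of measure zero.

\section{Noether-Lefschetz Cycles}\label{twist}\noindent
Let $\mathscr S\to F$ be the family of surfaces over lines, which has smooth total space. Let $\T\to F$ be the rank $g$ bundle with fibers $H^1(\P^1,L^{-1})$. A local section $\xi$ of $L^{-1}$ is a vertical vector field on $S_b$, regular also along the singular fibers. Its flow is translation by a section $\exp\xi$. Regluing $S_b$ by these flows, a class $\chi\in\T_b$ defines a twist $S_{b,\chi}$. Since $H^0(L^{-1})=0$, the twists fit into a complex manifold
$$\widetilde{\mathscr S}\to\T,$$
which restricts to $\mathscr S$ over the zero section and is diffeomorphic to $\mathscr S\times_F\T$.

Let $\M_n\to\T$ be the space of genus zero stable maps to the fibers, of class $\ell+nf$. Near the zero section the fibers are tamed by a K\"ahler form of $\mathscr S$, so $\M_n$ is proper there by Gromov compactness. We work over such a neighborhood, small enough that $\M_n$ is empty for $n<0$.

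Let $F^*\subset F$ be the locus of surfaces with $12k$ nodal fibers. There we have Kodaira's sequence
$$0\to\G\to L^{-1}\xrightarrow{\exp}S_b^{\rm sm}\to0.$$
The lattice $\Lambda=H^1(\P^1,\G)$ is the orthogonal complement in $H^2(S_b,\Z)$ of the zero section $z$ and the fiber $f$. A twist together with a section is the same as a class $v\in\Lambda$, and $\chi$ is its image $\per(v)\in\T_b$. Sections have self-intersection $-k$, so this one has class $z+v+nf$, where
\begin{equation}\label{height}
v^2=-2n,\qquad (z+v+nf)\cdot\{x=0\}=2n.
\end{equation}

\begin{defn}
The cycle $Z_n$ on $\T$ is the pushforward of the closure in $\M_n$ of these sections. Over $F^*$ it is the multisection $\{\per(v):v^2=-2n\}$. We set $\varphi_n=Z_n\cdot F$, the intersection number with the zero section, and $\varphi=\sum\varphi_nq^n$.
\end{defn}\noindent
By Proposition \ref{finite}, for $n\geq 1$ this intersection consists of $r_X(n)$ transverse points of $F^*$, together with a part supported on $F-F^*$. Call the degree of the second part $\Theta_n$, and put $\Theta_0=\varphi_0$. Then
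$$\sum r_X(n)q^n=\varphi-\Theta.$$

Let $N_n$ be the genus zero Gromov-Witten invariant of $\mathscr S$ in the vertical classes mapping to $\ell+nf$, and put $P=\prod_{i\geq1}(1-q^i)$.

\begin{prop}\label{gwnl}
We have $\sum N_nq^n=P^{-12k}\varphi$.
\end{prop}
\begin{proof}
We use the virtual class of \cite{bf} for complex analytic spaces, with values in Borel-Moore homology; see \cite{pardon}. The space $\M_n$ has virtual dimension $g$, and Gysin restriction to the zero section gives $N_n$. It therefore suffices to show that $\sum[\M_n]^{\rm vir}q^n$ pushes forward to $P^{-12k}\sum Z_nq^n$.

First we bound the image of $\M_n$ over $F-F^*$. Suppose that the minimal model of $S_b$ has fundamental line bundle $L(-D)$. The twist $S_{b,\chi}$ has a section only if the image of $\chi$ in $H^1(L^{-1}(D))$ dies in the first cohomology of the N\'eron model. The exponential map to the N\'eron model has constructible kernel and finite cokernel, so only countably many classes die. Hence the fiber of the image over $b$ has dimension $\leq\deg D$. On the other hand, $\kappa(b)\geq9\deg D$. By Lemma \ref{codim}, the image has dimension $<g$ over $F-F^*$. The pushforward is thus determined by its restriction over $F^*$.

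Over $F^*$, a stable map is a section with trees attached in the nodal fibers. For fixed $b$, the normal bundle of the section in the family of twists is an extension of $\T_b\otimes\O$ by $L^{-1}$, whose connecting map is the identity. It is therefore $\O(-1)^{\oplus k}$, and the section is rigid and unobstructed. The obstruction theory is then a product over the $12k$ nodal fibers. Each contributes $P^{-1}$, by the local calculation of Bryan and Leung \cite{bl}.
\end{proof}

\section{The Modular Form}\label{mod}\noindent
We recall some facts about the Kaneko-Zagier equation \cite{kz} of weight $6\nu-1$,
$$K''-\nu E_2K'+\tfrac12\nu(6\nu-1)E_2'K=0,\qquad {}'=q\tfrac{d}{dq}.$$
Let $K_\nu=1+O(q)$ be its power series solution. Directly from the equation, $K_{1/6}=1$, $K_{5/6}=E_4$, and $K_\nu=1+12\nu\log P+O(\nu^2)$. Kaneko and Koike \cite[Theorem 1 and \S3]{kk} show that
\begin{align}
K_\nu&=E_4^{(6\nu-1)/4}\,{}_2F_1\!\left(\tfrac1{12}-\tfrac\nu2,\tfrac5{12}-\tfrac\nu2;1-\nu;\tfrac{1728}j\right),\label{hyp}\\
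K_{\nu+1}&=E_6K_\nu+a(\nu)\eta^{24}K_{\nu-1},\qquad a(\nu)=\frac{12(6\nu-1)(6\nu-5)}{\nu(\nu-1)}.\label{kkrec}
\end{align}
They state these for infinitely many $\nu$. This suffices, because each $q$-coefficient is a rational function of $\nu$.

\begin{prop}\label{formula}
The series $\varphi$ is given by the formula of Theorem \ref{main}.
\end{prop}
\begin{proof}
Consider stable maps to $\E_k$ of degree $1$ over $\P^1$ and degree $2n$ on $\{x=0\}$. Their moduli space is proper over $V$. Its virtual class pushes forward to a class $\mathsf N_n\in H^{2g}_{GL_2}(V)$, which is a symmetric polynomial in $h_1,h_2$. Now $\mathscr S$ is cut out of the $\E$-bundle over the universal line by a regular section of the convex bundle $L^4\oplus L^6$. Hence $N_n=\int_F\mathsf N_n$, by \cite{kkp}.

We compute $\mathsf N_n$ by torus localization \cite{gp}. At $0\in\P^1$, the tangent line has weight $s=h_1-h_2$, and $L$ has weight $kh_1=\nu s$. At $\infty$ the ratio of these weights is $k-\nu$. The fixed points of $\E$ are the origin $o$ and the cusp $c$ of the cuspidal fiber. They give fixed sections with $n=0$ and $n=k$, whose normal bundles are $L^4\oplus L^6\oplus L^{-1}$ and $L^4\oplus L^2\oplus L^3$. After multiplication by $e(V)$, these contribute
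$$\varepsilon=e(H^1(L^{-1}))=s^g\prod_{j=1}^{g}(j-\nu)
\qquad\text{and}\qquad
\frac{e(H^0(L^6))}{e(H^0(L^2))\,e(H^0(L^3))}=c_k\,\varepsilon.$$
The weights of $H^0(L^r)$ are $(r\nu-i)s$ for $0\leq i\leq rk$, and cancelling gives $c_k=-\prod_{j=1}^k(-a(j-\nu))$. Trees over $0$ and $\infty$ contribute the restrictions $J_o,J_c$ of the equivariant small $J$-function of $\E$. Thus
\begin{equation}\label{loc}
\sum\mathsf N_nq^n=\varepsilon\left(J_o(\nu)J_o(k-\nu)+c_kq^kJ_c(\nu)J_c(k-\nu)\right).
\end{equation}

The variety $\E$ is the GIT quotient of $\{y^2=x^3+Axz^4+Bz^6\}\subset\C^5$ by $\C^\times$, acting with weights $(1,2,3)$ on $(z,x,y)$. The action on the stable locus is free, the presentation is semi-positive, and the residual torus has isolated fixed points. So the mirror theorem of Ciocan-Fontanine and Kim \cite[Theorem 1.2.2, Corollary 1.5.1]{ck} applies. With $2D=[x=0]$, the $I$-function is
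$$I=\sum_{n\geq0}Q^n\frac{\prod_{i=1}^{6n}(6D+is)}{\prod_{i=1}^n(D-\nu s+is)\prod_{i=1}^{2n}(2D+is)\prod_{i=1}^{3n}(3D+is)}.$$
Since $D|_o=0$ and $D|_c=\nu s$, its restrictions are
$$I_o={}_2F_1(\tfrac16,\tfrac56;1-\nu;432Q),\qquad I_c={}_2F_1(\nu+\tfrac16,\nu+\tfrac56;1+\nu;432Q).$$
The theorem says that $I_o=I_0e^{\nu G_0}J_o$ and $I_c=I_0e^{\nu(G_0+G_1)}J_c$, with $J$ evaluated at $Qe^{G_1}$. The series $I_0,G_0,G_1$ in $Q$ are determined by the condition $J=1+O(\nu^2)$.

Substitute $j(q)^{-1}=Q(1-432Q)$. Formula (\ref{hyp}), with the quadratic transformation and Euler's transformation of ${}_2F_1$, gives
$$I_o=E_4^{(1-6\nu)/4}(1-432Q)^{-\nu}K_\nu,\qquad I_c=E_4^{(1+6\nu)/4}K_{-\nu}.$$
Comparing terms of order $\leq1$ in $\nu$, we find
$$J_o=P^{-12\nu}K_\nu,\qquad J_c=P^{12\nu}K_{-\nu},\qquad Qe^{G_1}=E_4^3/(jP^{24})=q.$$
So (\ref{loc}) equals $P^{-12k}\varepsilon\,\Psi_k$, where
$$\Psi_k=K_\nu K_{k-\nu}+c_k\eta^{24k}K_{-\nu}K_{\nu-k}.$$
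By (\ref{kkrec}) and the identity $a(1-\nu)=a(\nu)$, both summands satisfy
$$\Psi_{k+1}=E_6\Psi_k+a(k-\nu)\eta^{24}\Psi_{k-1}.$$
We have $\Psi_0=0$, since $c_0=-1$. For $k=1$ the classes $\mathsf N_n$ have degree zero, so $\Psi_1$ is independent of $\nu$. Taking $\nu=1/6$ gives $\Psi_1=E_4$. Comparison with (\ref{rec}) yields $\varepsilon\Psi_k=s^g\Phi_k(\nu)$, and Proposition \ref{gwnl} finishes the proof.
\end{proof}

\begin{ex}
For $k=3$ we get $\varphi=3E_4E_6^2+1116E_4\eta^{24}$ when $Y=\P^2$, and $\varphi=117E_4E_6^2+46764E_4\eta^{24}$ when $Y$ is a cubic threefold. Both agree with the forms obtained in \cite{greer} from Pl\"ucker formulas.
\end{ex}

\section{Vanishing Classes}\label{van}\noindent
Fix a germ $(A,B)$ with $e<\infty$, on a disk $D$ where $\Delta$ vanishes only at $t=0$. Consider a nearby pair with nodal fibers, and a class $v\in H^1_c(D,\G)$. This lattice has rank $\leq e-1$. The image of $v$ in $H^1_c(D,\O)$ is a function
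$$\xi(v)=\sum_{i\geq1}\xi_i(v)t^{-i},\qquad \xi_i(v)=\text{const}\cdot\int_vt^{i-1}\,dt\,dx/y.$$
It is holomorphic outside any disk containing the singular fibers, and $\exp\xi(v)$ extends to a section $\sigma_v$ over $D$. A sequence $(A_j,B_j,v_j)$ is {\it vanishing} if $(A_j,B_j)\to(A,B)$, the norm $v_j^2$ is fixed, and $\xi(v_j)\to0$ locally uniformly on $\P^1-0$.

\begin{lemma}\label{pole}
Consider a vanishing sequence with $v_j\neq0$ and $v_j^2=-2n$.
\begin{enumerate}
\item For large $j$, some translate of $\sigma_{v_j}$ by a section close to zero has $x$-coordinate a rational function of degree $2n$.
\item After division by positive constants, a subsequence of the $\xi(v_j)$ converges to a nonzero polynomial in $1/t$ of degree $\leq e-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x(\exp\xi)=U(\xi)^{-2}$, normalized so that $U(\xi)=\xi+O(\xi^5)$. We work in the Banach algebra of absolutely convergent Fourier series on $\partial D$. The contraction principle gives $\xi^+$, holomorphic on $D$ and of norm $O(\|\xi(v_j)\|^5)$, such that $u=U(\xi(v_j)+\xi^+)$ has only negative modes. The $x$-coordinate of $\sigma_{v_j}+\exp\xi^+$ is meromorphic on $D$, and $u^{-2}$ continues it to the exterior with no zeros. So it is rational. It has $2n$ zeros by (\ref{height}), which proves (1).

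These zeros tend to $0$. Hence $u=u_1/\sqrt{u_2}$ for polynomials with $\deg u_1<n$ and $u_2\to t^{2n}$. A normalized subsequence of the $\xi(v_j)$ therefore converges to a nonzero polynomial $\xi$ in $1/t$. Let $r$ be its degree.

To bound $r$ we follow \cite{uu}. For a section $\sigma$, choose a period basis $\varpi,\tau\varpi$, and put
$$h=\frac{\log\sigma}{\varpi},\qquad\psi=\varpi\left(h'-\frac{\operatorname{Im}h}{\operatorname{Im}\tau}\,\tau'\right).$$
The function $\psi$ is independent of the choices, is real linear in $\log\sigma$, and kills real combinations of periods. Assume that $\psi\not\equiv0$. At a smooth fiber we may subtract such a combination so that $h$ vanishes, say to order $i\geq1$. Then $\psi$ has index $i-1\geq0$. At a nodal fiber we may take $\tau=\log t/2\pi\sqrt{-1}$, with $h$ holomorphic. The index is $-1$ if $h(0)$ is not real, and is $\geq0$ as before otherwise. So for $\sigma_{v_j}$, the winding number of $\psi$ on a circle enclosing the $e$ singular fibers is at least $-e$.

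Now form $\psi$ for the limit germ, with $\xi$ in place of $\log\sigma$. By semistable reduction, we may take $\varpi$ to be $t^{-\nu}$ times a unit in a root of $t$, where $\nu=\min(\alpha/4,\beta/6)<e$. The Schwarz lemma gives $|\tau'|/\operatorname{Im}\tau=o(1/|t|)$. Therefore $\psi=(\nu-r+o(1))\,\xi/t$. If $r\geq e$, its winding number on a small circle is $-r-1<-e$. The same would then hold for $\sigma_{v_j}$ with $j$ large, a contradiction.
\end{proof}\noindent
The construction of $\M_n$ and $Z_n$ works equally well over $V^\circ$. Fix $b\in V^\circ$, and disks $D_p$ around the zeros of $\Delta$. Consider the stable maps to $S_b$ whose horizontal component is the zero section. They form an open and closed part of the fiber of $\M_n$, because $S_b$ has finitely many sections of bounded degree.

A nearby point of $\M_n$ is a section outside the disks, and so trivializes the twist there. Comparison with a trivialization on $D_p$ gives a small function on $\partial D_p$, whose polar part $\xi_p$ varies holomorphically on $\M_n$. For surfaces with nodal fibers, this writes $v=\sum v_p$ with $\xi_p=\xi(v_p)$. By compactness, a sequence of sections approaches our locus exactly when it is a sum of vanishing sequences.

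\begin{defn}
The cone $\CC_n$ is the limit, as $\epsilon\to0$, of the image of this part of $Z_n$ under $(b,\epsilon^{-1}\xi_p)$, where sufficiently many coefficients of each $\xi_p$ are retained.
\end{defn}\noindent
By Lemma \ref{pole}, $\CC_n$ is a conic analytic cycle in the bundle $\PP$ of polar parts, with fibers $H^0(L^{-1}(\Delta)/L^{-1})$. Its points have poles of order $\leq e_p-1$ at each $p$. The construction is local on $\P^1$, so $\sum\CC_nq^n$ is pulled back from the product of the corresponding series on the $\Def_p$. For almost every $X$, it commutes with restriction to $F$.

There is an exact sequence
\begin{equation}\label{ext}
0\to H^0(L^{11})\to\PP\to\T\to0,
\end{equation}
which extends over all of $V$ if we view $\PP$ as the hypercohomology of $\Delta:L^{-1}\to L^{11}$.

\begin{prop}\label{segre}
Over $F$, the cone $\CC_n$ meets the kernel of $\PP\to\T$ only in the zero section. Hence its image is the normal cone of $Z_n$ along $F-F^*$ for $n\geq 1$, and
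$$\Theta_n=\int_Fc(\T)\cap s(\CC_n).$$
\end{prop}
\begin{proof}
Let $(b,\xi)\in\CC_n$ be a nonzero point of the kernel, with pole divisor $Z$. Then $\xi$ is the polar part of a rational section of $L^{-1}$. So $\deg Z\geq k$, and the polar parts along $Z$ surject onto $\T_b$.

Given germs of functions $u_p$, choose a tangent vector to $V$ congruent to $u_p(4A,6B)$ modulo $t^{w_p+e_p}$ at each multiple zero $p$ of $\Delta$. It has the form (\ref{triv}), with $a\equiv0$ and $u\equiv u_p$ modulo $t^{e_p}$. So it is tangent to the fiber of $V\to\prod\Def_p$, along which $\CC_n$ is a product. It moves $\xi_p$ by the polar part of $a\xi_p'-u\xi_p$, which is that of $-u_p\xi_p$. These fill out all polar parts along $Z$.

Thus the kernel cuts $\CC_n$ in codimension $g$ away from the zero section. The projectivized intersection has dimension $\leq\dim V-k$, and $F$ avoids its image. The formula is the usual expression for an intersection product in terms of the normal cone.
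\end{proof}\noindent
For a germ in a class $T$ of the table, consider the components of the cones on $\Def_p$ whose support is the stratum $T$. Their general fibers are cones of dimension $\kappa$. Let $m_T(q)$ be the generating series of their degrees. For several germs these series multiply.

\begin{ex}\label{tate}
The versal family of type $I_e$ is the Tate curve with parameter $\prod(t-t_a)$, where $\sum t_a=0$. For $v\in A_{e-1}\subset\Z^e$ we have $\sigma_v=\prod(t-t_a)^{v_a}$, so $\xi_i(v)=-\frac1i\sum v_at_a^i$. In particular $m_{I_2}=(\theta_{A_1}-1)/2$.
\end{ex}\noindent
We also need the general germs of types $II$, $III$, $IV$, $I_0^*$ and $\widetilde E_8$, where the last means $(\alpha,\beta,e)=(4,6,12)$. They have $\kappa=1,2,3,4,9$, and we put $\nu=\frac16,\frac14,\frac13,\frac12,1$ respectively. In the last two cases we take the $j$-invariant at $t=0$ to be very general.

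A transversal slice $S=\C^\kappa$ is obtained by adding to $A$ and $B$ the monomials of degree $<4\nu$ and $<6\nu$, omitting the highest one in $B$ (in $A$ for type $III$). Rescaling to $(\lambda^{-4\nu}A(\lambda t),\lambda^{-6\nu}B(\lambda t))$ and extracting a root of $\lambda$ gives a family over a neighborhood of $S\times0$ in $S\times\A^1$. Its member at $\lambda=0$ is the {\it homogeneous model}. There $A$ and $B$ are polynomials of degrees $\leq4\nu$ and $\leq6\nu$, the group $\C^\times$ acts on $S$ with positive weights, and $\xi_i$ has weight $i-\nu$.

\begin{lemma}\label{contact}
Let $\nu\in\{\frac12,1\}$. Let $A=a_0t^{4\nu}+\cdots$ and $B=b_0t^{6\nu}+\cdots$ be polynomials with $a_0^3/b_0^2$ transcendental. Suppose that a rational section equals $\exp\xi$ near infinity, where $\xi$ vanishes to exact order $r>\nu$. Then $r\leq10\nu-1$. If equality holds, the only deformations with $a_0,b_0,r$ fixed come from affine changes of $t$ and constant rescalings.
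\end{lemma}
\begin{proof}
View the data as a map $\sigma:\A^1\to\E$, and let $\dot\sigma$ be the derivative of a deformation with $r$ fixed. Evaluate $dA\,dB\,dx/y$ on the Euler field $\mathsf e$, $\sigma'$ and $\dot\sigma$. The result is a polynomial in $t$. Near infinity it is a constant multiple of
$$\det\begin{pmatrix}4A&6B&-\xi\\A'&B'&\xi'\\\dot A&\dot B&\dot\xi\end{pmatrix}
=c\,(r-\nu)(2a_0\dot b_0-3b_0\dot a_0)\,t^{10\nu-r-1}+\text{lower terms},$$
with $c\neq0$. By transcendence, the data spread out to a family in which $a_0^3/b_0^2$ varies. For that family the displayed coefficient is nonzero, so $r\leq10\nu-1$.

If equality holds, the determinant for that family is a nonzero constant. So $\mathsf e$ and $\sigma'$ are independent on all of $\A^1$. For a deformation fixing $a_0$ and $b_0$ the determinant is zero, and hence $\dot\sigma=u\mathsf e+a\sigma'$ with $u,a$ polynomials. The growth of $\dot A$ and $\dot\xi$ forces $\deg u\leq0$ and $\deg a\leq1$.
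\end{proof}

\section{Growth of the Correction Term}\label{growth}\noindent
If $k=1$ then $\Theta$ is constant, so assume $k\geq2$. Choose a sufficiently ample class $H$ on $F$, so that $\zeta=c_1(\O(1))+H$ is ample on $\P\PP$ and very ample on $\P\T$. By (\ref{ext}), one $H$ works for all $X$, with K\"ahler representatives which are uniform on compact subsets of $\mathbb W$. For $n\geq1$, set
$$d_n=\int_{\P\CC_n|_F}\zeta^{g-1},\qquad d_n'=\int_{\P\CC_n|_F}\zeta^{g-2}H,$$
with $d'_n=0$ if $g=1$. These are nonnegative, and are the same for almost all $X$. Expanding the formula of Proposition \ref{segre} gives
\begin{equation}\label{dd}
\Theta_n=d_n+O(d_n'),\qquad d_n'=O(d_n).
\end{equation}
Here and below, constants are independent of $n$.

\begin{prop}\label{upper}
We have $\sum_{n\leq N}d_n=O(N^{5g/4})$.
\end{prop}
\begin{proof}
The common kernel of $g-1$ very general sections of $\T^\vee(H)$ is spanned by a rational section $\gamma$ of $\T$, which we also take very general. The image of $\CC_n$ meets the graph of $\gamma$ in $d_n$ points off the zero section, counted with multiplicity. For small general $\epsilon$, these deform to nondegenerate solutions $(b,v)$ of
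\begin{equation}\label{sol}
\per(v)=\epsilon\gamma(b),\qquad b\in F^*,\quad v^2=-2n.
\end{equation}
As $\epsilon\to0$, the classes $v$ are sums of vanishing sequences. We count these solutions for all $n\leq N$ at once.

Cover $F$ by finitely many small semialgebraic neighborhoods of points $b_0$, on each of which the singular fibers stay in the disks $D_p$ of $b_0$. Divide their intersections with $F^*$ into finitely many semialgebraic cells, over which the family is semialgebraically trivial. On a cell, $\Lambda$ is constant. The periods are integrals of semialgebraic forms over semialgebraic families of cycles. By \cite{cm} they are definable in $\mathbb R_{\rm an,exp}$, which is o-minimal \cite{vdm}. So for a given $v$, the number of isolated solutions of (\ref{sol}) in the cell is bounded independently of $v$ and $\epsilon$.

The classes $v$ which occur lie in the image of $\bigoplus H^1_c(D_p,\G)$. This has rank at most $\sum(e_p-1)\leq5g/4$, by (\ref{ineq}). It remains to show that their coordinates are $O(N)$.

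Join a base point outside the disks to the nodal fibers by straight segments. After refining the cells, this can be done semialgebraically in $b$. The vanishing thimbles over the segments can be taken to be preimages of bounded arcs joining two roots of $x^3+Ax+B$. The roots move along real algebraic curves of bounded degree. So the thimbles can be chosen semialgebraic of bounded complexity, and they stay away from the zero section. Fixed combinations of them, closed up in the base fiber away from the origin, span $\Lambda_\Q$.

Represent $z+v+nf$ by a smooth section which is close to zero outside small disks, and is given on those disks by Lemma \ref{pole}(1). Along a segment, the set where it meets the thimble is defined by a bounded number of real polynomials in one variable, of degree $O(N)$. This set has $O(N)$ components, and each contributes at most $1$ in absolute value to the intersection number. Hence $v=O(N)$.
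\end{proof}\noindent
Propositions \ref{finite}, \ref{formula} and \ref{upper}, together with (\ref{dd}), prove Theorem \ref{main}. By the uniqueness of $\varphi$ noted in the introduction, Theorem \ref{sharp} now amounts to the claim that $\Theta\in\TT_g$ exactly when $k\leq5$.

For a lower bound we must exclude cancellation in (\ref{dd}). The idea is that any configuration of singularities of codimension $<g$ has room for one more node. Write $d(q)$ and $d'(q)$ for the generating series, and $\ll$ for coefficientwise inequality up to a constant.

\begin{lemma}\label{node}
If $k\geq4$, then $m_{I_2}\,d'\ll d$.
\end{lemma}
\begin{proof}
Trivialize $\PP$ over a small open set $\Omega\subset V^\circ$. Let $\omega$ be the Euclidean form on $V$, and $\omega'$ the Fubini-Study form on the fiber. Put
$$M_j(\Omega)=\sum_{n\geq1}q^n\sum_{i=1}^j\int_{\P\CC_n|_\Omega}(\omega')^{i-1}\wedge\omega^{\dim V-i}.$$
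Up to constants and shrinking of $\Omega$, this is unchanged by a change of trivialization or by pullback along a submersion. So it can be computed on $\prod\Def_p$.

First, every $b^+\in V^\circ$ has a neighborhood $\Omega^+$ with $M_g(\Omega^+)\ll d$. To see this, multiply the volume form of $\mathbb W$ by a bump function on a chart of $F\times\mathbb W$, and let $\Xi$ be its pushforward under $\mu$. Averaging the definition of $d_n$ over $X$ gives
$$\int_{\P\CC_n|_{\Omega^+}}(\omega+\omega')^{g-1}\wedge\Xi=O(d_n).$$
The value of $\Xi$ on a complex subspace of codimension $g$ at $b^+$ is an integral over $\mu^{-1}(b^+)$. The integrand is nonnegative, and is positive where the bump is nonzero and $\mu_X$ is transverse to the subspace. By Lemma \ref{transverse} and compactness of the Grassmannian, a large enough bump makes all these values positive. Then $\Xi\geq c\,\omega^{\dim V-g}$ on complex subspaces near $b^+$, which proves the claim.

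Next, let $F'\subset F$ be a general divisor of class $H$, so that $\kappa\leq g-1$ on $F'$. For $b\in F'$, choose $b^+\in V^\circ$ having the germs of $b$ and one more fiber of type $I_2$. The cone series at $b^+$ contains $m_{I_2}$ times the product of the cone series at $b$ with a line, lying over the $I_2$ divisor. Projection from a point pushes $(\omega')^i$ forward to $(\omega')^{i-1}$. Hence $b$ has a neighborhood $\Omega_b$ in $V$ with
$$m_{I_2}M_{g-1}(\Omega_b)\ll M_g(\Omega^+)\ll d.$$

Finally, cover $F'$ by finitely many $\Omega_b$, and average the definition of $d_n'$ over a small ball around $X$ in $\mathbb W$. This gives $d'\ll\sum M_{g-1}(\Omega_b)$.
\end{proof}

\begin{lemma}\label{e8}
There is $c>0$ such that $m_{\widetilde E_8}(e^{-2\pi y})\geq cy^{-5}$ for small $y>0$.
\end{lemma}
\begin{proof}
Project the cone on the slice to $\C^9$ by nine general linear forms. We may take them to be $\xi_i+\sum_{j>9}c_{ij}\xi_j$ for $i\leq9$. The multiplicity at the origin is the number of vanishing solutions obtained by setting these equal to $\epsilon\gamma_i$, with $\gamma$ general. Put $\epsilon=\lambda^8$ and rescale. At $\lambda=0$ the equations become
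$$\xi_1=\dots=\xi_8=0,\qquad \xi_9=\gamma_9$$
on the homogeneous model. Isolated solutions persist with their multiplicities, so it suffices to count those.

The nonzero points of the homogeneous model are rational elliptic surfaces with a fixed fiber $E$ at infinity. By Looijenga \cite{loo},
$$(S-0)/\C^\times=\operatorname{Hom}(E_8,E)/W(E_8),$$
where a marked surface corresponds to the homomorphism $v\mapsto\sigma_v(\infty)$. For $v\in E_8$, the equation $\xi_1=0$ defines the divisor $\sigma_v(\infty)=0$. Its degree with respect to the ample pullback of $\O(1)$ is a positive Weyl-invariant quadratic form in $v$, hence a multiple of $(v,v)$. On this divisor, $\xi_i$ is a section of $\O(i-1)$.

Take $v$ outside the hyperplanes spanned by roots. Then $\sigma_v$ can be the zero section only at the finitely many surfaces whose singularities have total rank $8$. By Lemma \ref{contact}, every other solution of $\xi_1=\dots=\xi_8=0$ is isolated and has $\xi_9\neq0$. So the solution set is finite, and its length is a fixed positive multiple of $(v,v)$.

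At a surface of rank $8$ where $\sigma_v=0$, the local equations depend linearly on $v$. Their finite multiplicities are bounded, by Noetherian induction on $\P(E_8\otimes\C)$. This leaves $c(v,v)-O(1)$ solutions with $\xi_9\neq0$. Summing against $q^{(v,v)/2}$ over a lattice of rank $8$ gives the bound.
\end{proof}

\begin{prop}\label{large}
If $k\geq10$, then $\Theta(e^{-2\pi y})\geq cy^{-k/2}$ for small $y$. In particular $\Theta\notin\TT_g$.
\end{prop}
\begin{proof}
The series converge by Proposition \ref{upper}. Since $m_{I_2}\to\infty$ as $y\to0$, Lemma \ref{node} gives $d'=o(d)$. The stratum $\widetilde E_8+(k-10)I_2$ has codimension $g$, so $F$ meets it by Lemma \ref{transverse}. Therefore
$$d\geq m_{\widetilde E_8}\,m_{I_2}^{k-10}\geq cy^{-k/2},$$
and $\Theta\sim d$ by (\ref{dd}). Every element of $\TT_g$ is $O(y^{-(k-1)/2})$.
\end{proof}

\section{Rational Double Points}\label{rdp}\noindent
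Now let $k\leq9$. A non-minimal germ has $\kappa\geq9$, so all singularities in the family are of type ADE. By simultaneous resolution \cite{brieskorn}, $\Lambda$ extends as a local system over a normal finite cover of $F$. There $Z_n$ is locally a sum of graphs of holomorphic sections $\per(v)$. The vanishing classes at a point are the vectors in the root lattice $R$ of its singularities. We give $R$ the positive form $(v,v)=-v^2$.

Suppose that the support of a component of $\CC_n$ has general point $b$, with fibers only of types $I_e$, $II$, $III$ and $IV$. By Lemmas \ref{pole} and \ref{codim}, the codimension $i$ of the support satisfies
$$i\leq\sum(e_p-1)\leq\kappa(b)\leq i.$$
So the support is the closure of a stratum $\Sigma$. The component is the closure $\PP_\Sigma$ of the bundle of all polar parts of orders $\leq e_p-1$ over $\Sigma$. In particular it does not depend on $n$, and its multiplicities have generating series $m_\Sigma=\prod m_{T_p}$.

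\begin{lemma}\label{mult}
If $T$ is a general germ of type $I_e$, $II$, $III$, $IV$ or $I_0^*$, then $m_T\in\TT_\kappa$.
\end{lemma}
\begin{proof}
We argue by induction on $\kappa$. Project the cones on the slice to $S\times\C^\kappa$ by $(\xi_1,\dots,\xi_\kappa)$. For $I_0^*$, add a general multiple of $\xi_5$ to each coordinate; this disappears in the homogeneous model. By Lemma \ref{pole} the projection is finite on the cones. The resulting series of cycles is
\begin{equation}\label{dec}
m_T\,[0\times\C^\kappa]+\sum_{\Sigma\neq0}m_\Sigma\,[\PP_\Sigma],
\end{equation}
with $m_\Sigma\in\TT_{\kappa-1}$ by induction.

For $I_e$, the functions $\xi_i$ are homogeneous by Example \ref{tate}. So (\ref{dec}) is a limit of $\C^\times$-invariant multisections, whose degrees over $S$ have generating series $\theta_R$. All weights are positive, and the weighted degree of a cone is preserved in the limit. Hence
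\begin{equation}\label{bez}
\theta_R\deg S=m_T\deg\C^\kappa+\sum m_\Sigma\deg\PP_\Sigma,
\end{equation}
which gives the claim.

In the other cases, form the projected cones for the rescaled family over $S\times\A^1$. They have pure dimension $\kappa+1$. We will show that they have dimension $\leq\kappa$ over $\lambda=0$. The cones of the homogeneous model are then the limits of (\ref{dec}), and (\ref{bez}) holds with each $\PP_\Sigma$ replaced by its limit.

The bound is clear over the origin. Let $b\neq0$ be a point of the homogeneous model at which $\xi_1(v)=\dots=\xi_\kappa(v)=0$. Then $\xi(v)=0$ at $b$. For $I_0^*$ this is Lemma \ref{contact}. Otherwise $\kappa=e-1$, and it follows from Lemma \ref{pole} as $b$ tends to $0$ along its orbit. Thus $\sigma_v$ is the zero section, and $v$ is a sum of vanishing classes at $b$. The fiber of the cone at $b$ therefore has dimension $\leq\sum(e_p-1)$.

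It remains to see that the locus $\sum(e_p-1)=i$ has codimension $\geq i$ in $S-0$. By Shafarevich finiteness, the map sending $b$ to the divisor of $\Delta$, modulo translation, has finite fibers. Its target has dimension $e-1$, and the corresponding locus there has codimension $i$. This settles the cases $\kappa=e-1$. For $I_0^*$, let the $j$-invariant of the leading terms vary as well, which gives a source of dimension $e-1$. When this invariant is not $0$ or $1728$, all surfaces with $b\neq0$ are non-isotrivial. So the map still has finite fibers, and the bound holds for general $j$.
\end{proof}

\begin{prop}\label{small}
If $k\leq5$, then $\Theta\in\TT_g$.
\end{prop}
\begin{proof}
Here $\kappa\leq4$ on $F$. Apart from finitely many points with a single general $I_0^*$, only the types $I_e$, $II$, $III$ and $IV$ occur. By Proposition \ref{segre}, $\Theta$ is a linear combination of the $m_\Sigma$ and of $m_{I_0^*}$. Now apply Lemma \ref{mult}.
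\end{proof}\noindent
For $6\leq k\leq9$, we isolate the first terms which can lie outside $\TT_g$. Consider a point of $F$ where $R$ has rank $g$. If $v\in R$ lies on no hyperplane spanned by roots, then $\per(v)$ has an isolated zero there, by Proposition \ref{finite}. Its multiplicity is at least the value for general $v\in R_\C$. Call a primitive sublattice $R'\subset R$ of corank one {\it exceptional} if it is not spanned by roots, and the multiplicity is strictly larger at a general vector of $R'_\C$.

\begin{lemma}\label{expand}
There are finitely many exceptional lattices, and
$$\Theta=\Theta^{\rm root}+\sum_{R'}b_{R'}\theta_{R'}+\sum_n\epsilon_nq^n,$$
where $\Theta^{\rm root}\in\TT_g$, each $b_{R'}$ is a positive rational number, and $\sum_{n\leq N}|\epsilon_n|=o(N^{(g-1)/2})$.
\end{lemma}
\begin{proof}
Stratify $F$ by singularity type. A connected stratum $\Sigma$ with root lattice $R$ has codimension $\operatorname{rk}R$, and $R$ becomes constant along a finite cover of $\overline\Sigma$. For $v\in R_\C$, consider the normal cone of the graph of $\per(v)$, and take those components whose generic point lies over $\Sigma$. Let $c_\Sigma(v)$ be their intersection number with the zero section, divided by the degrees of the covers. Then
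$$\Theta=\sum_\Sigma\sum_{v\in R}c_\Sigma(v)q^{(v,v)/2}.$$
The graphs depend analytically on $v$, and both $\overline\Sigma$ and $\P(R_\C)$ are compact. By generic flatness and Noetherian induction, $c_\Sigma$ is a Zariski constructible function on $\P(R_\C)$.

Write it as a combination of indicator functions of irreducible cones. Cones of dimension $\leq g-2$ contribute to the error term. So do cones of dimension $g-1$ which are not rational linear spaces, by Pila's bound \cite{pila}. What remains are the full lattices $R$, and rational hyperplanes at points of rank $g$. A hyperplane spanned by roots meets $R$ in a root lattice. On any other hyperplane, the coefficient is the jump in the multiplicity of an isolated zero, divided by the degree of the cover.
\end{proof}

\begin{lemma}\label{dn}
At a point of type $D_r$ with $r=g\geq5$, exceptional lattices exist, and all are isomorphic to $A_{r-2}\oplus\langle4\rangle$. At a point of type $D_6+A_1$ with $g=7$, the lattice $A_4\oplus\langle4\rangle\oplus A_1$ is exceptional.
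\end{lemma}
\begin{proof}
The versal family of type $I^*_{r-4}$ is $y^2=x^3+tx^2+ux+h(t)$, with $u$ constant and $h$ monic of degree $r-1$. Give $(t,x,y)$ the weights $(2,r-2,r-1)$. Since $r\geq5$, the term $x^3$ has higher weight than the others. So the initial forms of the periods can be computed on the conic bundle $y^2=tx^2+ux+h$.

Its Weyl cover is given by $th-u^2/4=\prod_{a=1}^r(t-z_a^2)$. On a fiber, $dx/y$ has period a constant times $t^{-1/2}$. Integrating between the singular fibers shows that, for $v\in D_r\subset\Z^r$, the initial form of $\xi_i(v)$ is a nonzero multiple of
$$\sum_av_az_a^{2i-1}.$$
By Proposition \ref{segre}, the multiplicity can be computed with $r$ general combinations of the $\xi_i$. In echelon form, these have the above initial forms for $1\leq i\leq r$. The multiplicity is at least $\prod(2i-1)$, with equality exactly when the forms have no common zero other than the origin \cite[\S12.4]{fulton}.

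By the Vandermonde determinant in the $z_a^2$, such a zero exists exactly when $\sum_{a\in I}\pm v_a=0$ for some nonempty $I$ and some signs. The roots in this hyperplane form the system $A_{|I|-1}+D_{r-|I|}$. They span it unless $|I|=r-1$. In that case, up to signs, the lattice is
$$\{v\in D_r:v_1+\dots+v_{r-1}=0\}=A_{r-2}\oplus2\Z.$$
The last assertion follows because multiplicities multiply, and a nonzero vector of $A_1$ has multiplicity one.
\end{proof}

\begin{prop}\label{middle}
If $6\leq k\leq9$, then $\Theta\notin\TT_g$.
\end{prop}
\begin{proof}
Let $R$ be an even positive definite lattice and $\mathfrak a$ a residue class of integers. Let $\delta_{\mathfrak a}(R)\in\Q$ be the density of vectors with $(v,v)/2\in\mathfrak a$. At $q=e^{-2\pi y}$, the terms of $\theta_R$ with exponent in $\mathfrak a$ sum to
$$\delta_{\mathfrak a}(R)(\det R)^{-1/2}\,y^{-\operatorname{rk}R/2},$$
up to an exponentially small error. Suppose that $\Theta\in\TT_g$. Comparing coefficients of $y^{-(g-1)/2}$ in Lemma \ref{expand} gives, for every $\mathfrak a$,
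\begin{equation}\label{roots}
\sum_{R'}\frac{b_{R'}\,\delta_{\mathfrak a}(R')}{\sqrt{\det R'}}=\sum_R\frac{a_R\,\delta_{\mathfrak a}(R)}{\sqrt{\det R}}.
\end{equation}
Here $R$ runs over root lattices of rank $g-1$, and the $a_R\in\Q$ do not depend on $\mathfrak a$. Square roots of squarefree integers are linearly independent, so (\ref{roots}) holds separately for each square class of determinants.

For $k\geq7$, take $\mathfrak a=\Z$. By Lemmas \ref{transverse} and \ref{dn}, the following exceptional lattices occur. The last column lists all root lattices of the same rank whose determinant is divisible by the same odd prime.
\begin{center}
\begin{tabular}{c|c|c|c|l}
$k$ & point & $R'$ & $\det R'$ & root lattices (determinant)\\ \hline
$7$ & $D_6$ & $A_4\oplus\langle4\rangle$ & $20$ & $A_4A_1$ $(10)$\\
$8$ & $D_6+A_1$ & $A_4\oplus\langle4\rangle\oplus A_1$ & $40$ & $A_4A_2$ $(15)$, $A_4A_1^2$ $(20)$\\
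$9$ & $D_8$ & $A_6\oplus\langle4\rangle$ & $28$ & $A_6A_1$ $(14)$
\end{tabular}
\end{center}
In each case the square class of $\det R'$ is missing from the right side of (\ref{roots}). Its terms on the left are all positive, a contradiction.

For $k=6$, the points of rank $5$ other than those of type $D_5$ have only fibers $I_e$ and $I_0^*$. By Lemma \ref{mult}, their entire contributions can be moved into $\Theta^{\rm root}$. So we may assume that only $R'=A_3\oplus\langle4\rangle$ appears on the left. It does appear, by Lemmas \ref{transverse} and \ref{dn}, and it has determinant $16$. The root lattices of rank $4$ with square determinant are $D_4$, $A_1^4$ and $A_2^2$.

For $\mathfrak a=3\Z$, the density is $11/27$ for $R'$, $D_4$ and $A_1^4$, and is $1/9$ for $A_2^2$. Comparison with $\mathfrak a=\Z$ shows that $a_{A_2^2}=0$. For $\mathfrak a=4\Z$ and $\mathfrak a=2+4\Z$, the densities are
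$$D_4:\ \left(\tfrac1{16},\tfrac3{16}\right),\qquad A_1^4:\ \left(\tfrac18,\tfrac38\right),\qquad R':\ \left(\tfrac18,\tfrac18\right).$$
The third vector is not in the span of the first two, a contradiction.
\end{proof}\noindent
Propositions \ref{large}, \ref{small} and \ref{middle} prove Theorem \ref{sharp}.

\section{Further Questions}\noindent
For $k\geq10$, the exponent of growth of $\Theta$ lies between $k/2$ and $5(k-1)/4$. The Milnor lattices which occur have rank up to about $6k/5$. This suggests that the true exponent is about $3k/5$, but we have not proved it.

It would also be interesting to know whether $\Theta$ belongs to some larger ring of automorphic forms. For $k\leq9$, the proof of Lemma \ref{expand} writes $\Theta$ as a sum over the lattice points of finitely many algebraic cones. If the rational points of these cones lie on finitely many linear subspaces contained in them, then $\Theta$ is a combination of theta series of sublattices of root lattices. We do not know whether this holds for the cones attached to $E_6$, $E_7$ and $E_8$.

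\section*{Appendix: Tangent directions to the variety of lines}

\begin{lemma}\label{transverse}
Let $k\geq4$. Fix a point of $F$, a point $b\in V$, and a subspace $\Pi\subset V$ of codimension $g$. Then there is $X\in\mathbb W$ such that $\mu_X$ takes the given point to $b$ and is transverse to $\Pi$ there. Consequently, for general $X$, the map $\mu_X$ meets every given invariant subvariety of codimension $g$.
\end{lemma}
\begin{proof}
The nonnegative part of the normal bundle of the line in $Y$ is a subbundle
$$N=\O(1)^{\oplus r_1}\oplus\O^{\oplus r_0}\subset\O(1)^{\oplus m},\qquad 2r_1+r_0=g.$$
The tangent space to $F$ is $H^0(N)$. The summands of the quotient bundle have degree $\leq r_0+1\leq k$. So every map $\phi:N\to L^4\oplus L^6$ extends to $\O(1)^{\oplus m}$, and is the normal derivative of Weierstrass data vanishing on the line. We may add a large multiple of such data to $X$. It therefore suffices to find $\phi$ inducing an isomorphism $H^0(N)\to V/\Pi$.

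The subspaces $\Pi$ for which this fails form a closed set. It is invariant under $GL_2$, and under separate scalings of $A$ and $B$. By the Borel fixed point theorem, we need only treat
$$V/\Pi=\C[t]/t^i\oplus\C[t]/t^j,\qquad i+j=g.$$
It is enough to find $\lfloor g/2\rfloor$ elements $u$ such that all the $u$ and $tu$ are independent. Unless $i$ and $j$ are both odd, take alternate monomials. If both are odd, we may assume that $j\geq3$, since $g\geq3$. Take $(0,1)$ and $(t^{i-1},t)$, and pair off the remaining monomials.

The last assertion holds because a transverse intersection persists under deformation of $X$.
\end{proof}

\end{document}
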